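\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\compath}{\textsc{ComPath}}
\newcommand{\comcycle}{\textsc{ComCycle}}
\newcommand{\comham}{\textsc{ComHam}}
\newcommand{\csp}{\textsc{Binary CSP}}
\DeclareMathOperator{\him}{him}

\title{A Dichotomy for Connectivity Problems\\ in Forbidden-Transition Graphs of Bounded Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a forbidden-transition graph, each vertex has a \emph{transition graph} that tells which pairs of its edges a path may use consecutively. Bellitto, Li, Okrasa, Pilipczuk, and Sorge proved that finding a compatible $s$-$t$ path is W[1]-hard with respect to the distance to a linear forest, and hence with respect to pathwidth and treewidth.

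We determine exactly which transition graphs cause this hardness. For every hereditary class of transition graphs, finding compatible $s$-$t$ paths and Hamiltonian cycles is either fixed-parameter tractable with respect to treewidth, or it is W[1]-complete for the distance to a linear forest, XNLP-complete for pathwidth, and XALP-complete for treewidth. The first case occurs when the class has half-induced matchings of bounded order or has maximum degree at most one. In the second case, the optimal exponent of the path problem at pathwidth $k$ is $(\gamma+o(1))k$, where $2^\gamma$ is the optimal base for satisfiability parameterized by pathwidth. Under the primal pathwidth SETH the exponent is $k\pm\Oh(1)$, both for pathwidth and for treewidth.
\end{abstract}

\section{Introduction}

Whether a route through a network is feasible often depends on how its consecutive links fit together. A train, for instance, cannot pass between every two tracks that meet at a junction. Kotzig~\cite{Kotzig} modeled such rules by \emph{forbidden-transition graphs}. Such a graph is a pair $(G,T)$, where $G$ is an undirected graph and $T$ assigns to each vertex $v$ a \emph{transition graph} $T(v)$, whose vertices are the edges of $G$ at $v$. The edges of $T(v)$ are the \emph{permitted} transitions. A path or cycle is \emph{compatible} if each two consecutive edges on it form a permitted transition. We consider three problems: \compath{} asks for a compatible path between given vertices $s$ and $t$, \comcycle{} asks for a compatible cycle, and \comham{} asks for a compatible Hamiltonian cycle.

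The difficulty of these problems depends both on the transition graphs and on $G$. Szeider~\cite{Szeider} studied the first dependence. He showed that, for each class of transition graphs, \compath{} is NP-complete or solvable in linear time; see also Dvo\v{r}\'ak~\cite{Dvorak} for $2$-factors. Bellitto, Li, Okrasa, Pilipczuk, and Sorge~\cite{BLOPS} studied the second. Their main theorem says that \compath{} and \comcycle{} are W[1]-hard with respect to the \emph{distance to a linear forest}, the least number of vertices whose deletion leaves a disjoint union of paths. For \comham{} they obtained hardness with respect to the distance to treewidth two. Their reductions start from \textsc{Partitioned Subgraph Isomorphism}, so by a theorem of Marx~\cite{Marx} an algorithm with running time $f(k)n^{o(k/\log k)}$ would refute the Exponential Time Hypothesis (ETH). In contrast, they found properly colored Hamiltonian cycles in edge-colored graphs of treewidth $k$ in time $2^{\Oh(k)}n^{\Oh(1)}$. This is the case in which the transition graphs are complete multipartite.

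These results do not tell where, between edge colorings and arbitrary transitions, the hardness begins. Nor do they tell how hard the problems are, since the bounds for pathwidth and treewidth are inherited from a much larger parameter. We address both questions.

\paragraph{Our results.}
A \emph{half-induced matching} of order $r$ in a graph $H$ consists of vertices $a_1,\dots,a_r$ and $b_1,\dots,b_r$ such that
\[
a_ib_i\in E(H)\quad\text{for all } i,\qquad\text{and}\qquad a_ib_j\notin E(H)\quad\text{for all } i<j.
\]
A vertex may occur in both sequences. Let $\him(H)$ be the largest such order. We call a hereditary class $\A$ of graphs \emph{tame} if $\him$ is bounded on $\A$, or if all graphs in $\A$ have maximum degree at most one. Otherwise $\A$ is \emph{wild}. Complete multipartite graphs have $\him\le2$. Graphs whose complements exclude a fixed biclique as a subgraph also form a tame class, and so do graphs whose adjacency matrices have bounded rank. Threshold graphs form a wild class. Table~\ref{tab} shows our classification. In particular, unless $\mathrm{FPT}=\mathrm{W}[1]$, the problems \compath{} and \comham{} are fixed-parameter tractable precisely over the tame classes, for each of the three parameters.

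\begin{table}[t]
\centering\small
\begin{tabular}{ll|lll}
transition graphs & problem & linear forest & pathwidth & treewidth\\\hline
tame & all three & FPT & FPT & FPT\\
wild & \compath, \comham & W[1]-compl. & XNLP-compl. & XALP-compl.\\
wild, with $2K_2$ or $P_4$ & \comcycle & in W[1] & XNLP-compl. & XALP-compl.\\
without $2K_2$ and $P_4$ & \comcycle & P & P & P
\end{tabular}
\caption{The complexity over a hereditary class of transition graphs. The third column refers to the distance to a linear forest. See Theorems~\ref{thm:alg}, \ref{thm:poly}, \ref{thm:forest}, and~\ref{thm:xalp}.}
\label{tab}
\end{table}

In Section~\ref{sec:alg} we give the algorithms. They use representative sets, in the form that Groenland, Mannens, Nederlof, Piecyk, and Rz\k{a}\.zewski~\cite{GMNPR} developed for graph homomorphisms. The term half-induced matching is theirs. The same pattern appears, complemented, as a semi-ladder in~\cite{FPST}.

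In Section~\ref{sec:forest} we extend the hardness of \compath{} from~\cite{BLOPS} to every wild class. We keep the idea of Bellitto et al.\ to select a value by skipping a stretch of a long path. A wild class, however, may be unable to test equality, to let two routes cross without interacting, or to stop a path from turning back, and the reduction has to work despite this. For \comham{} we give a different reduction, in which a violated constraint closes a cycle too early. It also improves the parameter from the distance to treewidth two to the distance to a linear forest. We then show that the optimal exponent for this parameter is, up to constant factors in the exponent and the parameter, that of \textsc{Partitioned Subgraph Isomorphism}.

In Section~\ref{sec:width} we turn to pathwidth and treewidth. Here the problems are complete for XNLP and XALP, and thus W[$t$]-hard for every $t$. We also show that the optimal exponent of \compath{} at pathwidth $k$ is $(\gamma+o(1))k$ over every wild class, where $2^\gamma$ is the optimal base for satisfiability parameterized by pathwidth. The primal pathwidth SETH of Lampis~\cite{Lampis} asserts that $\gamma=1$. Under this hypothesis the exponent is $k\pm\Oh(1)$ for both width parameters. None of our results assumes the ETH, which has recently been claimed to be false (see the discussion in~\cite{KFS}).

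\section{Preliminaries}

We write $[m]=\{1,\dots,m\}$. Graphs are finite and simple, paths and cycles do not repeat vertices, and $n=|V(G)|$. By $P_m$ we denote the path on $m$ vertices and by $mK_2$ the matching with $m$ edges. A class is \emph{hereditary} if it is closed under isomorphism and induced subgraphs. An instance is \emph{over} $\A$ if all its transition graphs belong to $\A$; we treat this as a promise. When the parameter is pathwidth or treewidth, a decomposition is part of the input. We refer to~\cite{book} for nice tree decompositions and for the basics of parameterized complexity.

An instance of \csp{} consists of variables with finite domains and of constraints, each listing the allowed pairs of values for two variables. With the number of constraints as the parameter, this is a reformulation of \textsc{Partitioned Subgraph Isomorphism} and is W[1]-complete.

The class XNLP consists of the problems solvable nondeterministically in time $f(k)n^{\Oh(1)}$ and space $f(k)\log n$. The class XALP consists of those solvable by an alternating machine in space $f(k)\log n$ with a computation tree of size $f(k)n^{\Oh(1)}$. Hardness refers to parameterized reductions that use space $f(k)+\Oh(\log n)$. The hardness of \textsc{(Tree-)Chained Multicolor Clique} can be phrased as follows.

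\begin{theorem}[Bodlaender et al.~\cite{BGJPP,BGNS}]\label{thm:chained}
Consider \csp{} instances whose variables are partitioned into groups of size $k$, indexed by the nodes of a binary tree, such that each constraint lies within one group or between the groups of adjacent nodes. Deciding satisfiability is XALP-hard with respect to $k$, and it is XNLP-hard if the tree is a path.
\end{theorem}

\section{Algorithms}\label{sec:alg}

We first give the upper bounds for treewidth.

\begin{theorem}\label{thm:alg}
Let $(G,T)$ be given with a tree decomposition of width $k\ge2$, and let $r\ge1$ bound $\him(T(v))$ for all $v$. Each of \compath, \comcycle, and \comham{} can be solved
\begin{enumerate}[(i)]
\item in time $2^{\Oh(rk\log k)}n^{\Oh(1)}$, and
\item in time $2^{\Oh(k\log k)}n^{k+\Oh(1)}$.
\end{enumerate}
Moreover, for arbitrary transitions, the problems belong to XALP with respect to treewidth and to XNLP with respect to pathwidth.
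\end{theorem}

Part (i) rests on the next lemma, which is essentially due to Groenland et al.~\cite{GMNPR}. We include a short proof. For graphs $H_1,\dots,H_p$ and tuples $a,b\in\prod_iV(H_i)$, say that $a$ \emph{fits} $b$ if $a_ib_i\in E(H_i)$ for all $i$.

\begin{lemma}\label{lem:rep}
Let $\him(H_i)\le r$ for all $i\in[p]$, and let $\F\subseteq\prod_iV(H_i)$. In time $(p+1)^{pr}$ times a polynomial in the input size, one can find $\F'\subseteq\F$ with $|\F'|\le(p+1)^{pr}$ such that every tuple fitted by a member of $\F$ is fitted by a member of $\F'$.
\end{lemma}
\begin{proof}
We use a recursion on sets $X_i\subseteq V(H_i)$, starting with $X_i=V(H_i)$. A call looks for $a\in\F$ such that $a_i$ has a neighbor in $X_i$ for every $i$, and stops if there is none. Otherwise it adds $a$ to $\F'$ and makes $p$ calls, the $i$th of which replaces $X_i$ by $X_i\setminus N(a_i)$.

Fix a branch and an index $i$. Each time $X_i$ shrinks, record $a_i$ and one of its neighbors in the old set $X_i$. The recorded pairs form a half-induced matching. Hence the depth is at most $pr$, and there are at most $(p+1)^{pr}$ calls.

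Suppose that a member of $\F$ fits $b$. Then every call with $b\in\prod_iX_i$ finds some $a$. Either $a$ fits $b$, or $b\in\prod_iX_i$ holds also in one of the next calls. As the recursion is finite, a member of $\F'$ fits $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
It suffices to decide, given $Z\subseteq V(G)$ and $\ell$, whether some compatible cycle of length $\ell$ contains $Z$. We call the edge set of such a cycle a \emph{solution}. For \compath{} we add a vertex $z$ adjacent to $s$ and $t$, permit at $s$, $t$, and $z$ exactly the transitions that contain a new edge, and put $Z=\{z\}$. The width grows by at most one, and the new transition graphs are stars, which have $\him\le2$.

Take a nice tree decomposition with introduce-edge nodes and an empty root bag. Let $E_x$ be the set of edges introduced at or below the node $x$. A \emph{partial solution} at $x$ is a set $F\subseteq E_x$ that forms a compatible cycle or a union of disjoint compatible paths, such that each vertex forgotten at or below $x$ has degree $0$ or $2$ in $F$, and degree $2$ if it is in $Z$. The \emph{type} of $F$ records $|F|$, whether $F$ is a cycle, the degrees of the vertices in the bag, and which of them are the two ends of one path. There are $2^{\Oh(k\log k)}n$ types. The \emph{trace} of $F$ consists of its type and, for each vertex of degree one, the edge of $F$ at this vertex.

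Each partial solution at an inner node arises from partial solutions at its children by keeping a set, adding the introduced edge, or taking a union. The traces at the children determine whether the result is a partial solution, and they determine its trace. A trace takes $\Oh(k\log n)$ bits. Guessing the traces from the root downwards, and branching universally at join nodes, proves membership in XALP and XNLP.

For (ii) we compute all traces that occur. There are $2^{\Oh(k\log k)}n^{k+\Oh(1)}$ of them, so only join nodes need care. Fix a type for each child, with degrees summing to at most two at each vertex. Let $A$, $B$, and $C$ be the sets of vertices that have degree one only on the left, on both sides, and only on the right. Store the left traces in a Boolean array with one coordinate for each vertex of $A\cup B$. For each $v\in B$ in turn, replace the entry whose $v$-coordinate is $e$ by the disjunction of the corresponding entries whose $v$-coordinate is a neighbor of $e$ in $T(v)$. Now try all choices of one edge at each vertex of $A\cup B\cup C$, and look them up in this array and among the right traces. There are $n^{k+\Oh(1)}$ choices.

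For (i), call a family of partial solutions at $x$ \emph{sufficient} if every set $Y\subseteq E(G)\setminus E_x$ that completes some partial solution to a solution also completes a member of the family. Combining sufficient families at the children in all possible ways yields a sufficient family at the parent; at a join node, exchange first the left part of a solution and then the right part. It remains to keep the families small. Let $F$ and $F'$ have the same type, with vertices $v_1,\dots,v_p$ of degree one, and let $F\cup Y$ be a solution. Then $F'\cup Y$ is a cycle of length $\ell$ through $Z$. It is compatible exactly if the edges of $F'$ at $v_1,\dots,v_p$ fit those of $Y$ in $T(v_1),\dots,T(v_p)$. By Lemma~\ref{lem:rep}, we thus need to keep only $2^{\Oh(rk\log k)}$ partial solutions of each type.
\end{proof}

In two further cases no bound on the width is needed.

\begin{theorem}\label{thm:poly}
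If all transition graphs have maximum degree at most one, then all three problems can be solved in polynomial time. If no transition graph has an induced $2K_2$ or $P_4$, then \comcycle{} can be solved in polynomial time.
\end{theorem}
\begin{proof}
In the first case a compatible walk is determined by its first step and its length, so we can list all compatible paths and cycles.

In the second case we apply three rules exhaustively: split the graph into its maximal $2$-connected subgraphs, restricting the transition graphs; discard everything outside of these; and delete any edge that is an isolated vertex of a transition graph. This preserves all compatible cycles. We claim that if a $2$-connected graph remains, then it has a compatible cycle.

Its transition graphs have no isolated vertex and no induced $2K_2$, so they are connected. A connected graph with at least two vertices and no induced $P_4$ has a disconnected complement~\cite{Seinsche}. Hence each vertex can color its edges red and blue, using both colors, so that all red-blue pairs are permitted. Subdivide each edge that gets different colors from its two ends, and give each half the color from its end. We obtain a $2$-connected graph in which each vertex sees both colors. Grossman and H\"aggkvist~\cite{GH} (see also~\cite{Yeo}) proved that a $2$-edge-colored graph without an alternating cycle has a vertex $z$ such that no component left by deleting $z$ is joined to $z$ in both colors. Our graph has no such vertex. So it has an alternating cycle, and this cycle is compatible.
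\end{proof}

\section{Distance to a linear forest}\label{sec:forest}

In this section we show that the tame classes are the only tractable ones for \compath{} and \comham.

\begin{theorem}\label{thm:forest}
Over every wild hereditary class $\A$, both \compath{} and \comham{} are W[1]-complete with respect to the distance $k$ to a linear forest. More precisely, the following holds.
\begin{enumerate}[(i)]
\item An instance of \csp{} with $m$ constraints can be turned in polynomial time into an equivalent instance of either problem over $\A$ with $k=\Oh(m)$.
\item An instance of any of the three problems, with arbitrary transitions, can be turned in time $2^{\Oh(k\log k)}n^{\Oh(1)}$ into an equivalent disjunction of $2^{\Oh(k\log k)}$ instances of \csp, each with $\Oh(k)$ constraints and domains of size $\Oh(n^2)$.
\end{enumerate}
\end{theorem}

Thus, for a nondecreasing function $g\ge1$, an algorithm with running time $f(k)n^{g(k)}$ for one of \compath{} over $\A$, \comham{} over $\A$, and \csp{} gives algorithms with exponent $\Oh(g(\Oh(k)))$ for the other two.

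\subsection{Hubs and comparisons}

We first find the transition graphs from which the reductions are built. For $\tau\in\{0,1\}^3$, let $H^\tau_m$ be the graph on $2m$ distinct vertices $a_1,\dots,a_m,b_1,\dots,b_m$ defined as follows. All pairs $a_ib_i$ are edges. For $i<j$, the pair $a_ib_j$ is not an edge, and the three bits of $\tau$ tell whether $a_jb_i$, $a_ia_j$, and $b_ib_j$ are edges.

\begin{lemma}\label{lem:cases}
If $\A$ is hereditary and wild, then there is $\tau$ such that $H^\tau_m\in\A$ for all $m$ and one of the following holds:
\begin{enumerate}[(A)]
\item $P_3\in\A$, and $a_1,\dots,a_m$ are pairwise nonadjacent in $H_m^\tau$;
\item $P_3\in\A$ and $2K_2\in\A$;
\item $K_3\in\A$ and $H_m^\tau=mK_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a half-induced matching the $a_i$ are distinct, the $b_i$ are distinct, and $a_i\ne b_i$. So each pair meets at most two other pairs, and a third of the pairs can be chosen pairwise disjoint. Color $i<j$ by the adjacencies of $a_jb_i$, $a_ia_j$, and $b_ib_j$. By Ramsey's theorem, some $\tau$ satisfies $H^\tau_m\in\A$ for infinitely many $m$, and hence for all $m$.

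If $\tau=(0,0,0)$, then $H^\tau_m=mK_2$. Some graph in $\A$ has a vertex of degree at least two, so $\A$ contains $P_3$ or $K_3$, and (A) or (C) holds. Otherwise one of the triples $\{a_1,a_2,b_2\}$, $\{a_1,b_1,b_2\}$, and $\{a_1,b_1,a_2\}$ induces $P_3$. If both sides are cliques, then $\{a_1,a_2,b_3,b_4\}$ induces $2K_2$, and (B) holds. If one side is independent, then (A) holds, possibly after exchanging the sides and reversing the indices.
\end{proof}

From now on we fix $\A$, $\tau$, and one valid case. We describe our graphs with oriented edges. The orientation serves only to define the transitions, and a compatible path need not respect it. There are the following kinds of vertices.
\begin{itemize}
\item A \emph{hub} has $m$ incoming and $m$ outgoing edges, both numbered by $[m]$. Its transition graph is $H_m^\tau$, with $a_i$ the $i$th incoming and $b_i$ the $i$th outgoing edge. Thus the $i$th incoming edge can be combined with the $j$th outgoing edge if $j=i$, and only if $j\le i$.
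\item A \emph{crossing} has two incoming and two outgoing edges, both numbered by $[2]$. In case (A) its transition graph is that of a hub. In cases (B) and (C) it is $2K_2$, pairing the edges with equal numbers. We do not count crossings as hubs.
\item A \emph{fork} has one incoming and two outgoing edges, and a \emph{merge} has two incoming edges and one outgoing edge. In cases (A) and (B) they permit exactly the pairs of an incoming and an outgoing edge, which gives $P_3$. In case (C) they permit all pairs.
\item A vertex of degree at most two forbids nothing.
\end{itemize}
All these transition graphs belong to $\A$. A hub guarantees only an inequality. We therefore reduce from a problem with inequality constraints, in the spirit of \textsc{Grid Tiling with $\le$}~\cite{MS}.

\begin{definition}
A \emph{comparison system} $I$ consists of variables $v$ with finite domains $D_v$, and of \emph{comparisons} $e=(u,v,\alpha,\beta)$, where $u\ne v$, $\alpha\colon D_u\to\mathbb Z$, and $\beta\colon D_v\to\mathbb Z$. An assignment $x$ is a \emph{solution} if $\alpha(x_u)\ge\beta(x_v)$ for each comparison. The system is \emph{tight} if every solution satisfies all comparisons with equality. A \emph{pair} of $e$ is an element $(p,q)\in D_u\times D_v$ with $\alpha(p)=\beta(q)$. The \emph{size} of $I$ is the total number of values and pairs.
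\end{definition}

A tight system with an empty domain, or with a comparison without pairs, has no solution, and we assume that neither occurs. An \emph{equation} $\alpha(x_u)=\beta(x_v)$ stands for the two comparisons $(u,v,\alpha,\beta)$ and $(v,u,\beta,\alpha)$. Every instance of \csp{} gives an equivalent tight system: replace each constraint $R\subseteq D_u\times D_v$ by a variable with domain $R$, and equate its two coordinates with $x_u$ and $x_v$.

\subsection{Paths}

The path in our construction first runs along one line for each variable and skips the block of one value. It then checks each comparison by visiting two skipped vertices, with a hub between them.

\begin{construction}\label{con:path}
Let $I$ be a tight system, and assume $D_v=[N_v]$ for each $v$. We construct a forbidden-transition graph $G_I$.

The \emph{selector} of a variable $v$ consists of a directed path $L_v$ and a hub $h_v$. The path is a concatenation of \emph{blocks} numbered $1,\dots,N_v$. Block $a$ starts with a fork $f_{v,a}$ and ends with a merge $g_{v,a}$, and its interior consists of the crossings introduced below. The $a$th incoming edge of $h_v$ comes from $f_{v,a}$, and the $a$th outgoing edge goes to $g_{v,a}$. The \emph{entry} and \emph{exit} of the selector are the first and last vertex of $L_v$.

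The \emph{tester} of a comparison $e=(u,v,\alpha,\beta)$ has a hub $h_e$. List the pairs $(p_1,q_1),\dots,(p_m,q_m)$ of $e$ so that $\alpha(p_i)=\beta(q_i)$ is nondecreasing in $i$. For each $i$, put a crossing $c_{e,i}$ into block $p_i$ of $L_u$ and a crossing $c'_{e,i}$ into block $q_i$ of $L_v$. Add new vertices $f_{e,i}$ and $g_{e,i}$ and the directed path
\[
f_{e,i}\to c_{e,i}\to h_e\to c'_{e,i}\to g_{e,i}.
\]
Its edges have number $i$ at $h_e$ and number $2$ at the crossings. The edges of $L_u$ and $L_v$ have number $1$ at the crossings. Join the vertices $f_{e,i}$ to a directed path $F_e$, in the order of the $c_{e,i}$ on $L_u$. Join the vertices $g_{e,i}$ to a directed path $M_e$, in the order of the $c'_{e,i}$ on $L_v$. The entry of the tester is the first vertex of $F_e$, and its exit is the last vertex of $M_e$.

List all selectors, in any order, followed by all testers, in any order. Lead the exit of each of these \emph{gadgets} to the entry of the next through a new vertex of degree two, called a \emph{connector}. Add an edge from a new vertex $s$ to the first entry, and from the last exit to a new vertex $t$. Now $F_e$ consists of forks and $M_e$ of merges, apart from one vertex of degree two on each. This completes $G_I$.

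The graph $G_I^+$ has two more hubs for each $e$. Each edge $f_{e,i}\to c_{e,i}$ is rerouted through the first and each edge $c'_{e,i}\to g_{e,i}$ through the second, using the edges with number $i$.
\end{construction}

The number of vertices is linear in the size of $I$. Deleting the hubs, the connectors, $s$, and $t$ from $G_I^+$ leaves the disjoint paths $L_v$, $F_e$, and $M_e$. So the distance of $G_I^+$ to a linear forest is at most linear in the number of variables and comparisons.

\begin{lemma}\label{lem:path}
Each of $G_I$ and $G_I^+$ has a compatible $s$-$t$ path if and only if $I$ has a solution.
\end{lemma}
\begin{proof}
Let $x$ be a solution. In the selector of $v$, follow $L_v$, but pass from $f_{v,x_v}$ to $g_{v,x_v}$ through $h_v$. For a comparison $e=(u,v,\alpha,\beta)$, tightness gives an index $i$ with $(p_i,q_i)=(x_u,x_v)$. Traverse the tester through $c_{e,i}$, $h_e$, and $c'_{e,i}$. Both crossings have been skipped, so we obtain a compatible path.

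Conversely, let $P$ be a compatible $s$-$t$ path. We show that $P$ traverses the gadgets in order and has two properties.
\begin{enumerate}[(1)]
\item In the selector of $v$ it visits all of $L_v$, except possibly the interior of one block $x_v$.
\item In the tester of $e$ it visits $c_{e,i}$, $h_e$, and $c'_{e,j}$ consecutively, for some $i$ and $j$.
\end{enumerate}
This suffices. Since $P$ repeats no vertex, we have $p_i=x_u$ and $q_j=x_v$. The hub $h_e$ forces $j\le i$, and so $\alpha(x_u)=\beta(q_i)\ge\beta(q_j)=\beta(x_v)$.

\emph{Case (A).} No vertex permits a pair of incoming edges, so $P$ respects the orientation. When $P$ reaches a crossing along $L_v$, it uses edge number $1$ and has to stay on $L_v$. Thus it can leave $L_v$ only from a fork $f_{v,a}$ to $h_v$, and only once. It returns at some $g_{v,b}$ with $b\le a$. The merges with $b<a$ have been visited already, so $b=a$. This proves (1).

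In the tester of $e$, the path follows $F_e$ and then proceeds to some $c_{e,i}$. This crossing is unvisited, so it lies in the skipped block of $L_u$. If $P$ turned onto $L_u$ here, it would be forced along the block to its merge, which has been visited. Hence $P$ continues to $h_e$ and then to some $c'_{e,j}$. For the same reason it does not turn onto $L_v$, so it proceeds to $M_e$ and follows it to the exit. This proves (2).

\emph{Cases (B) and (C).} Split each crossing into two vertices of degree two, one for each of its permitted transitions. Then $P$ becomes a path in the resulting \emph{split graph}. In this graph the gadgets are disjoint and separated by the connectors, so $P$ traverses each of them from entry to exit. The hub $h_e$ separates the entry of its tester from the exit, which gives (2).

In a selector, $P$ is either all of $L_v$, or it consists of a prefix of $L_v$, the hub $h_v$, and a disjoint suffix of $L_v$. In case (C), the hub can only be used between $f_{v,a}$ and $g_{v,a}$ for some $a$. In case (B), the prefix cannot end at a merge, as this would combine two incoming edges. Likewise, the suffix cannot start at a fork. So $P$ contains $f_{v,a},h_v,g_{v,b}$, where $b\le a$ because of the hub and $a\le b$ by disjointness. In both cases (1) follows.
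\end{proof}

\subsection{Hamiltonian cycles}

A Hamiltonian cycle cannot skip vertices, so here the value of a variable will decide where certain lines are cut and reconnected. We arrange the lines so that a violated comparison closes a short cycle.

\begin{construction}\label{con:ham}
Let $I$ be a comparison system with $D_v=[N_v]$. We construct a graph $G_I^{\mathrm H}$. A variable that occurs in $d$ comparisons gets $6d+3$ \emph{slots} in a cyclic order, and $\sigma^+$ denotes the successor of a slot $\sigma$. Each comparison reserves two consecutive slots of each of its two variables. The other slots are \emph{idle}. We choose the reservations so that each reserved pair is preceded and followed by an idle slot.

For each slot $\sigma$ of $v$ and each $a\in D_v$, create a \emph{site} $(\sigma,a)$, which is an edge from a fork to a merge. For each slot $\sigma$, create a hub $h_\sigma$. Its $a$th incoming edge comes from the fork of $(\sigma,a)$, and its $a$th outgoing edge goes to the merge of $(\sigma^+,a)$.

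We string the sites on directed paths, called \emph{lines}, placing a new vertex at both ends of each line and between any two consecutive sites. The sites of an idle slot form one line. For a comparison $e=(u,v,\alpha,\beta)$ that reserves the slots $\sigma,\sigma^+$ of $u$ and $\rho,\rho^+$ of $v$, there are two lines:
\begin{itemize}
\item The line $C_e$ holds the sites of $\sigma$ and $\rho^+$. They are sorted so that $(\sigma,a)$ precedes $(\rho^+,b)$ if and only if $\alpha(a)\ge\beta(b)$.
\item The line $R_e$ holds all sites of $\sigma^+$, followed by all sites of $\rho$.
\end{itemize}

To define the remaining edges, consider an assignment $x$. Delete the site $(\sigma,x_v)$ for each variable $v$ and each of its slots $\sigma$. This cuts an idle line into two \emph{pieces}, and each of $C_e$ and $R_e$ into three. Let $\Phi_x$ be the graph in which, for each slot $\sigma$, the piece that ends at $\sigma$ is continued through $h_\sigma$ by the piece that starts at $\sigma^+$. The middle piece of $R_e$ always runs from $\sigma^+$ to $\rho$.
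\begin{itemize}
\item If $x$ violates $e$, then the middle piece of $C_e$ runs from $\rho^+$ to $\sigma$. The two middle pieces then form a cycle with $h_\sigma$ and $h_\rho$.
\item If $x$ satisfies $e$, then the middle piece of $C_e$ runs from $\sigma$ to $\rho^+$. In $\Phi_x$ it lies between the first piece of one idle line and the last piece of another. The middle piece of $R_e$ lies between the first and the last piece of $C_e$.
\end{itemize}
So if $x$ is a solution, then $\Phi_x$ is a union of disjoint paths, one from the start of each line $L$ to the end of some line $\pi(L)$. The permutation $\pi$ is determined by the slots alone and can be computed without knowing a solution. List the lines in any cyclic order $L_1,\dots,L_z$, and lead the end of $\pi(L_i)$ to the start of $L_{i+1}$ through a connector.
\end{construction}

Deleting the hubs and connectors leaves the lines. Again the distance to a linear forest is at most linear in the number of variables and comparisons.

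\begin{lemma}\label{lem:ham}
The graph $G_I^{\mathrm H}$ has a compatible Hamiltonian cycle if and only if $I$ has a solution.
\end{lemma}
\begin{proof}
If $x$ is a solution, then $\Phi_x$ and the connectors form a compatible Hamiltonian cycle.

Conversely, let $C$ be such a cycle. It contains all edges at vertices of degree two, and so it contains the line edges before and after each site. Hence, at each site, $C$ uses either the site and neither of its two hub edges, or both hub edges and not the site. Let $n_\sigma$ be the number of sites of $\sigma$ that $C$ omits. Counting edges at $h_\sigma$ gives $n_\sigma+n_{\sigma^+}=2$. Each variable has an odd number of slots, so $n_\sigma=1$ for all $\sigma$.

Let $(\sigma,a_\sigma)$ be the omitted site. The hub $h_\sigma$ forces $a_{\sigma^+}\le a_\sigma$. Going around the cyclic order, we see that all slots of a variable $v$ have the same value $x_v$. Thus $C$ contains $\Phi_x$. A cycle in $\Phi_x$ would miss the connectors and so be a proper subgraph of $C$, which is impossible. Hence $x$ violates no comparison.
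\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
An instance of \csp{} with $m$ constraints gives a tight system with $\Oh(m)$ variables and comparisons, once unconstrained variables are dropped. Lemmas~\ref{lem:path} and~\ref{lem:ham}, applied to $G_I^+$ and $G_I^{\mathrm H}$, prove (i).

For (ii), compute a set $S$ of $k$ vertices such that $G-S$ is a linear forest. This takes time $4^kn^{\Oh(1)}$: branch on a vertex and three of its neighbors as long as possible, and then delete one vertex from each remaining cycle. For \compath{} add $s$ and $t$ to $S$. Number the vertices of $G-S$ consecutively along its paths.

The vertices of $S$ divide a solution into \emph{links}, and the interior of each link is a possibly empty interval in this numbering. We enumerate the sequence of vertices of $S$ on the solution, the set of links with nonempty interior, and the left-to-right order of these interiors. For each of the $2^{\Oh(k\log k)}$ choices we create one variable per link. It ranges over the $\Oh(n^2)$ possible links of the chosen kind whose inner transitions are permitted. One constraint for each visited vertex of $S$, other than $s$ and $t$, checks its transition. One constraint for each two neighboring intervals checks that the first ends before the second begins. For \comham{} we further require that all of $S$ is visited, that neighboring intervals leave no gap, and that the first and last vertex of $G-S$ are covered. Conditions on a single link restrict its domain.

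This proves (ii). Membership in W[1] follows by turning these instances into \textsc{Clique} instances with a common parameter and taking their disjoint union.
\end{proof}

\section{Pathwidth and treewidth}\label{sec:width}

For pathwidth and treewidth the number of hubs need not be bounded, and the same constructions give stronger hardness results.

\subsection{Completeness for XNLP and XALP}

\begin{theorem}\label{thm:xalp}
Over every wild hereditary class $\A$, both \compath{} and \comham{} are XNLP-complete with respect to pathwidth and XALP-complete with respect to treewidth. The same holds for \comcycle{} if $\A$ contains $2K_2$ or $P_4$.
\end{theorem}

We first adapt Construction~\ref{con:path} to cycles. Suppose that $\A$ contains $2K_2$ or $P_4$. Obtain $G_I^\circ$ from $G_I$ by identifying $s$ and $t$ to one more connector and making the following changes. In case (A), give each crossing the transition graph $2K_2$, as in the other cases. If $2K_2\notin\A$, permit also the pair of outgoing edges, which turns it into $P_4$. In case (C), subdivide both incoming edges of each merge $g_{v,a}$ three times, and identify the two middle vertices to a crossing that keeps the two routes apart.

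\begin{lemma}\label{lem:cycle}
For a tight system $I$, the graph $G_I^\circ$ has a compatible cycle if and only if $I$ has a solution.
\end{lemma}
\begin{proof}
The path built from a solution uses only one incoming edge of each merge, so it gives a compatible cycle.

Conversely, let $C$ be a compatible cycle. A cycle that is not directed has a vertex with two incoming edges and another with two outgoing edges. In case (A) the former is forbidden everywhere, so $C$ is directed. In all cases, therefore, $C$ combines only edges with equal numbers at crossings, and it becomes a cycle in the split graph. If $C$ contains a connector, then it traverses all gadgets, and the argument for the split graph in Lemma~\ref{lem:path} gives a solution. The argument for case (B) now also covers case (A).

Suppose that $C$ lies within one gadget of the split graph. Gadgets have no directed cycles, which rules out case (A). In case (B) only a hub can combine two incoming or two outgoing edges. The cycle needs two such vertices, but the gadget has only one hub. In case (C), the gadget without its hub is a forest. So $C$ uses the hub, with its $a$th incoming and $a$th outgoing edge for some $a$. In a tester these edges lead to different components of the forest. In a selector, $C$ would use both incoming edges of $g_{v,a}$ and thus visit the new crossing twice. Each case gives a contradiction.
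\end{proof}

Next we bound the width. A \emph{layout} of $I$ places the variables on the nodes of a tree of maximum degree at most three. The \emph{route} between two variables is the tree path between their nodes. We speak of a \emph{$(d,w)$-layout} if each node holds at most $d$ variables, each variable occurs in at most $d$ comparisons, and each node lies on the routes of at most $w$ comparisons.

We divide each of our graphs into \emph{clusters}, one for each variable, and single vertices called \emph{ports}. In $G_I$ and $G_I^\circ$, the cluster of $v$ consists of its selector and of the paths $F_e$ and $M_e$ attached to $L_v$. The ports are the hubs $h_e$, the connectors, $s$, and $t$. In $G_I^{\mathrm H}$, the cluster of $v$ consists of its idle lines, the lines $C_e$ and $R_e$ of the comparisons with first variable $v$, and the hubs attached only to these lines. The ports are the connectors and the remaining hubs, of which there are two for each comparison.

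In all three graphs, every edge outside the clusters joins a port to a cluster, and each port is adjacent to one or two clusters. The route of a port is the route between the corresponding variables. The \emph{load} is the largest number of ports whose routes share a node.

\begin{lemma}\label{lem:width}
Given a $(d,w)$-layout of $I$, each of $G_I$, $G_I^\circ$, and $G_I^{\mathrm H}$ has a tree decomposition whose width is at most the load plus $\Oh(d)$. It is a path decomposition if the tree of the layout is a path. Moreover, the gadgets or lines can be ordered so that the load is $\Oh(w+d^2)$.
\end{lemma}
\begin{proof}
Each cluster has pathwidth $\Oh(d)$. In $G_I^{\mathrm H}$ it is a linear forest with $\Oh(d)$ hubs added. In the other two graphs, order the vertices of the cluster other than $h_v$ along $L_v$. Put each vertex of $F_e$ and $M_e$ next to its crossing, and the subdividing vertices of $G_I^\circ$ next to their merge. Then only $\Oh(d)$ edges join any prefix of this order to the rest. This gives a path decomposition of width $\Oh(d)$, and we add $h_v$ to all its bags.

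Replace each node of the tree by the concatenated decompositions of its clusters, or by one empty bag if it has none. Add to these bags all ports whose routes contain the node. Joining the resulting paths at their ends gives the required decomposition.

To bound the load, let the \emph{home} of a gadget or line be the variable whose cluster contains its first vertex. Sort the selectors, the testers, and the lines by the depth-first order of the nodes of their homes. In each of these lists, the routes between cyclically consecutive homes use each tree edge at most twice, and each node is home to $\Oh(d^2)$ items. A tester ends in the cluster of its second variable. In $G_I^{\mathrm H}$, the lines $L$ and $\pi(L)$ lie in the same cluster, except for two choices of $L$ per comparison, where they lie in the clusters of its two variables. Hence, with $\Oh(1)$ exceptions, the route of a connector is covered by the route between two consecutive homes and the route of at most one comparison, and each comparison is used at most twice in this way. The hubs among the ports add at most $2w$ to the load.
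\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:xalp}]
Membership is part of Theorem~\ref{thm:alg}. For hardness, turn an instance from Theorem~\ref{thm:chained} into a tight system. Place the variable of each constraint at the node of one of its two variables. This is a $(d,w)$-layout with $d,w=\Oh(k^2)$. By Lemmas~\ref{lem:path}, \ref{lem:ham}, \ref{lem:cycle}, and~\ref{lem:width}, we obtain equivalent instances of width $k^{\Oh(1)}$. Constructing the graphs and their decompositions requires only counting, sorting, and a depth-first traversal of a tree, so it can be done in logarithmic space.
\end{proof}

\subsection{The optimal exponent}

The \emph{primal graph} of a CNF formula $\varphi$ joins two variables if they share a clause. Let $\gamma$ be the infimum of all $\delta\ge0$ such that satisfiability can be decided in time $2^{\delta p}|\varphi|^{\Oh(1)}$, given a path decomposition of the primal graph of width $p$. Dynamic programming shows that $\gamma\le1$, and the primal pathwidth SETH~\cite{Lampis} is the statement $\gamma=1$. Let $\eta_\A(k)$ be the infimum of all $\delta\ge0$ such that \compath{} over $\A$ can be solved in time $\Oh(n^\delta)$, given a path decomposition of width at most $k$.

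\begin{theorem}\label{thm:exponent}
For every wild hereditary class $\A$,
\[
\gamma k-\Oh(1)\ \le\ \eta_\A(k)\ \le\ (\gamma+o(1))\,k .
\]
In particular, if $\gamma=1$, then the exponent $k+\Oh(1)$ in Theorem~\ref{thm:alg}(ii) is optimal up to an additive constant, both for pathwidth and for treewidth. The same holds for \comcycle{} if $\A$ contains $2K_2$ or $P_4$.
\end{theorem}

For the lower bound we transport $k$ values across each separator. An equation would cost two hubs per value and so lose a factor of two. We use a single comparison instead, and conserve the sum of all values so that none of them can decrease.

\begin{proof}
\emph{Lower bound.} Fix $k$. Let $\varphi$ come with a path decomposition of width $p$, and put $\ell=\lceil(p+1)/k\rceil$. Consider $k$ registers of $\ell$ bits each. Greedily assign a bit position to each variable of $\varphi$, so that variables in a common bag get different positions. We turn the decomposition into a program with two kinds of steps. A \emph{change} step overwrites a specified bit with an arbitrary value, and a \emph{test} step checks a clause on the current bits. There is a change step whenever a variable is introduced, and a test step for each clause at a bag that contains its variables. At the end there is a change step for every bit. Then $\varphi$ is satisfiable if and only if the program has a run that passes all tests and that starts and ends with all registers zero. The number of steps is $q=\Oh(|\varphi|+k\ell)$.

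Read the registers $1,\dots,k$ as integers in $\{0,\dots,2^\ell-1\}$. Add a register $0$ with range $\{-k2^\ell,\dots,0\}$, which will hold the negative of their sum. For each register $i$ and each step $j$, create a variable $z_{i,j}$. Its values are triples $(y,y',\mu)$, which give the contents of the register before and after the step and a \emph{message}. The following triples are allowed.
\begin{itemize}
\item Suppose that step $j$ changes the bit of weight $2^b$ in register $i^*$. Then $\mu\in\{-1,0,1\}$. For $i=i^*$ we require that $y'=y+\mu2^b$ and that $y$ and $y'$ agree in all other bits. For $i=0$ we require $y'=y-\mu2^b$, and for all other $i$ we require $y'=y$.
\item Suppose that step $j$ tests a clause. Then $\mu\in[k]$ and $y'=y$. If $\mu=i$, then $y$ has to satisfy a literal of the clause that is stored in register $i$.
\item In addition, $y=0$ if $j=1$, and $y'=0$ if $j=q$.
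\end{itemize}
For $i\in[k]$, create a variable $w_{i,j}$ whose values are the messages of step $j$, and equate it with the messages of $z_{i-1,j}$ and $z_{i,j}$. Finally, for each register $i$ and each $j<q$, add the \emph{row comparison}
\[
y'(z_{i,j})\ \ge\ y(z_{i,j+1}).
\]

In any solution, all messages of a step agree, so the step preserves the sum of the $k+1$ registers. By the row comparisons, the sum does not increase between steps. It is zero at the start and at the end. Hence all row comparisons hold with equality. The system $I$ is therefore tight, and it has a solution if and only if $\varphi$ is satisfiable. Its size is $k^{\Oh(1)}2^\ell q$.

Lay out the variables on a path, one per node, step after step, and within step $j$ in the order $z_{0,j},w_{1,j},z_{1,j},\dots,z_{k,j}$. This is a $(6,k+6)$-layout. Thus the hubs $h_e$ contribute at most $k+6$ to the load of $G_I$ and $G_I^\circ$.

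It remains to order the gadgets so that the connectors contribute only $\Oh(1)$. For odd $i$, replace each row comparison $(u,v,\alpha,\beta)$ of register $i$ by the equivalent comparison $(v,u,-\beta,-\alpha)$. List first the selectors from left to right, and then the testers of the equations from left to right. Then list the row testers of the registers $0,1,\dots,k$ in turn, from left to right for even $i$ and from right to left for odd $i$. Within the first two lists, each node lies on the routes of $\Oh(1)$ connectors. A connector between two row testers of the same register is adjacent to a single cluster, and each cluster has at most one such connector. A connector between registers $i-1$ and $i$ joins the clusters of $z_{i-1,j}$ and $z_{i,j}$, where $j\in\{1,q\}$. Only $\Oh(1)$ other ports remain.

By Lemma~\ref{lem:width}, we obtain a path decomposition of width at most $k+c$ for an absolute constant $c$. As $k$ is fixed, the graph has $2^{p/k}|\varphi|^{\Oh(1)}$ vertices. It can be written down in time $2^{c'p/k}|\varphi|^{\Oh(1)}$ for an absolute constant $c'$. By Lemma~\ref{lem:path}, we get $\gamma\le(\eta_\A(k+c)+c')/k$, which is the lower bound. For cycles we use Lemma~\ref{lem:cycle} instead.

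\emph{Upper bound.} On a nice path decomposition, the algorithm of Theorem~\ref{thm:alg} looks for a sequence of traces. Encode a trace by $\Oh(k\log k+\log n)$ Boolean variables for its type, and by a block of $\lceil\log_2n\rceil$ variables for each vertex of the bag, naming the other end of its stored edge. One step reads and changes only the type and at most two blocks. We use fresh variables for these parts and keep the other blocks. The validity of a step is then expressed by $2^{\Oh(k\log k)}n^{\Oh(1)}$ clauses, and the whole formula has a path decomposition of width $(k+\Oh(1))\log_2n+\Oh(k\log k)$. For each $\varepsilon>0$ this gives $\eta_\A(k)\le(\gamma+\varepsilon)k+c_\varepsilon$, where $c_\varepsilon$ does not depend on $k$.
\end{proof}

\section{Conclusions}

We close with two questions that our classification leaves open. First, over classes with bounded $\him$ our algorithm takes time $2^{\Oh(k\log k)}n^{\Oh(1)}$, whereas the algebraic method of Bellitto et al.~\cite{BLOPS} achieves $2^{\Oh(k)}n^{\Oh(1)}$ for edge colorings. Can the logarithm be removed for every tame class? The same logarithm appears for graph homomorphisms in~\cite{GMNPR}.

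Second, we have classified \comcycle{} for pathwidth and treewidth, but not for the distance to a linear forest. The additional hubs of $G_I^+$ can create short compatible cycles in case (B), and the additional crossings of $G_I^\circ$ in case (C) destroy the linear forest. Over which hereditary classes is \comcycle{} W[1]-hard for this parameter?

\end{document}
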